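# Coupled system for the perturbed KdV equation in all orders, and amplitude exchange in three-soliton collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The description of the perturbed KdV equation by an integrable Normal Form and an auxiliary equation, previously known through third order, is extended to all orders. The auxiliary equation is solved for all times in every order. It can always be made a conservation law through fourth order, and through fifth order when the second-order obstacle to integrability is present. Both orders are sharp. The wave driven by the obstacle is proved to be bounded for two solitons. For three or more it is generically unbounded, because the solitons exchange amplitude. For three solitons the exchange is computed exactly, for all wave numbers and phases, and vanishes only in the symmetric collision.

# 1. Introduction

With a perturbation of arbitrary order, the KdV equation reads

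$$w_t=K[w]=6ww_1+w_3+\sum_{n\ge1}\varepsilon^nK_n[w]\qquad(w_p\equiv\partial^pw,\ \ \partial\equiv\partial_x).\tag{1}$$

Here $K_n$ is any differential polynomial of weight $2n+5$, where $w$ has weight 2 and $\partial$ has weight 1. The first two are

$$\begin{aligned}K_1&=30\alpha_1w^2w_1+10\alpha_2ww_3+20\alpha_3w_1w_2+\alpha_4w_5,\\K_2&=140\beta_1w^3w_1+70\beta_2w^2w_3+280\beta_3ww_1w_2+14\beta_4ww_5\\&\quad+70\beta_5w_1^3+42\beta_6w_1w_4+70\beta_7w_2w_3+\beta_8w_7 .\end{aligned}\tag{2}$$

Let $\gamma_n$ be the coefficient of $w_{2n+3}$ in $K_n$, with $\gamma_0=1$. The Normal Form is

$$u_t=\sum_{n\ge0}\varepsilon^n\gamma_nS_{n+2}[u],\tag{3}$$

where $S_m=\partial G_m$ are the KdV symmetries: $G_1=u$, $G_2=u_2+3u^2$, $G_3=u_4+10uu_2+5u_1^2+10u^3$, and so on.

Through second order one has [1-3]

$$w=u+\varepsilon u^{(1)}+\varepsilon^2\big(\tilde u^{(2)}+\eta^{(2)}\big)+O(\varepsilon^3).\tag{4}$$

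The terms $u^{(1)}$ and $\tilde u^{(2)}$ are polynomials in the $u_p$, $q=\partial^{-1}u$ and $q^{(3)}=\partial^{-1}u^2$, localized along the solitons. The remainder obeys

$$L\eta^{(2)}\equiv\partial_t\eta^{(2)}-6\partial(u\eta^{(2)})-\partial^3\eta^{(2)}=-\mu\,\partial\{u(u^3+uu_2-u_1^2)\},\tag{5}$$

where $\mu$ is Kodama's obstacle to asymptotic integrability:

$$\begin{aligned}\mu={}&\tfrac53\big(3\alpha_1\alpha_2+4\alpha_2^2-18\alpha_1\alpha_3+60\alpha_2\alpha_3-24\alpha_3^2+18\alpha_1\alpha_4-67\alpha_2\alpha_4+24\alpha_4^2\big)\\&+7\big(3\beta_1-4\beta_2-18\beta_3+17\beta_4+12\beta_5-18\beta_6+12\beta_7-4\beta_8\big).\end{aligned}\tag{6}$$

The driving term is printed with the opposite sign in [1]. The sign in Eq. (5) follows because $K_1=0$, $K_2=\partial\{w(w^3+ww_2-w_1^2)\}$ gives $\mu=-1$.

Zarmi [1] observed that the right-hand side of Eq. (5) is the derivative of a *special polynomial*, one that vanishes on single solitons [4, 5]. He announced that this conservative structure persists in third order. He also argued, with support from a two-soliton computation, that $\eta^{(2)}$ is bounded in the multiple-soliton case. Hiraoka and Kodama [3] classified the approximate integrals of Eq. (1) through fourth order, and analyzed two-soliton collisions, in which amplitudes change only by $O(\varepsilon^4)$.

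That three solitons in a nearly integrable system can exchange energy at first order in the non-integrable term is an idea of Kivshar and Malomed [6]; see [7] for the sine-Gordon case. For KdV, I know of no formula valid for all wave numbers and phases, and of no proof that the effect is always present. The inelasticity theorems of [8, 9] concern two solitons of very different sizes.

The present paper obtains the following.

- The coupled system exists in all orders, and the exact range of its conservation law is found (Section 3).
- The auxiliary equation is solved in every order, for any number of solitons (Section 4).
- The boundedness asserted in [1] is proved for two solitons (Section 5) and disproved for three or more. The amplitude exchange responsible is given by Eqs. (18) and (19) (Sections 6 and 7).

As in [1], series in $\varepsilon$ are formal, and the statements concern their coefficients. The exception is Result 6, which concerns exact solutions.

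# 2. Multiple-soliton solutions

The following facts are standard [10]. For $0<k_1<\dots<k_N$, the $N$-soliton solution of Eq. (3) is

$$u=2\partial^2\log\tau,\qquad\tau=\mathrm{Wr}(\cosh\xi_1,\sinh\xi_2,\cosh\xi_3,\dots),\qquad\xi_l=k_l(x+v_lt)+\xi_l^0,$$

with $v_l=\sum_n\varepsilon^n\gamma_n(4k_l^2)^{n+1}$. The Wronskian $\tau$ is even in $\xi$, and is a combination of all the $e^{\pm\xi_1\pm\dots\pm\xi_N}$ with positive coefficients.

The equation $\psi_{xx}+u\psi=\lambda^2\psi$ has the solution $\psi=P(\lambda)e^{\lambda x}$, where $P$ is the unique monic polynomial of degree $N$ with

$$P(-k_l)=(-1)^le^{2\xi_l}P(k_l),\qquad l=1,\dots,N.\tag{7}$$

As $x\to+\infty$, $P\to\prod(\lambda-k_l)$. Let $\psi_l$ be the normalized bound states, and put

$$g_l=4k_l\psi_l^2,\qquad z=\lambda^2,\qquad F(z)=(-1)^NP(\lambda)P(-\lambda),\qquad D(z)=\prod_l(z-k_l^2).$$

Then

$$\frac{F(z)}{D(z)}=1+\sum_l\frac{g_l}{2(z-k_l^2)},\qquad G_m=\sum_l(4k_l^2)^{m-1}g_l,\qquad\partial g_l=k_l\,\partial_{\xi_l}u.\tag{8}$$

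The $g_l$, the coefficients of $P$, and their derivatives are smooth functions of $X_l=\tanh\xi_l$ on the closed cube $[-1,1]^N$. On the faces $X_l=\pm1$, $g_l$ vanishes and $u$ reduces to an $(N-1)$-soliton solution. On the edges, $u$ is a single soliton.

Call a smooth function on the cube *special* if it vanishes on all edges. It is then bounded by $Ce^{-2|\xi|_*}$, where $|\xi|_*$ is the second smallest of the $|\xi_l|$. Hence it is $O(e^{-\delta(|x|+|t|)})$ for some $\delta>0$, and so are its derivatives.

Two algebraic facts are taken from [3] (Table 1, Lemma 3.1, Proposition 3.1 and Lemma 5.1). In both, $\partial_t$ is the KdV derivative.

**(a)** Let $\mathcal F_W$ be the space of differential polynomials of weight $W$ modulo total derivatives. For $W=4,5,\dots,17$, its dimension is $1,0,2,0,3,1,4,2,7,3,10,7,14,11$. In each even weight, the kernel of $\partial_t$ is spanned by the usual conserved density. Therefore

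$$\dim\big(\mathcal F_W/\partial_t\mathcal F_{W-3}\big)=\begin{cases}0,&W\text{ odd},\ W\le13,\\1,&W=15,\\2,&W=17.\end{cases}\tag{9}$$

The conserved density $I$ of weight 8, whose gradient is $G_3$, always extends to a density $I+\varepsilon I'$ conserved by Eq. (1) through first order. Its second-order defect is nonzero in $\mathcal F_{15}/\partial_t\mathcal F_{12}$ exactly when $\mu\ne0$.

**(b)** For $R$ of weight 9, let $\mu(R)$ be the value of Eq. (6) for $K_1=0$, $K_2=R$. If $\mu(R)=0$, then $R=cS_4+L\varphi$, where $\varphi$ is a combination of $u_4$, $uu_2$, $u_1^2$, $u^3$, $S_2q$ and $u_1q^{(3)}$.

Write $\iint=\int dt\int dx$. On an $N$-soliton solution of the KdV equation, the integral over $x$ of any differential polynomial has the same limit as $t\to+\infty$ and as $t\to-\infty$. Thus (a) gives

$$\iint f[u]=0\quad\text{if }f\text{ has odd weight}\le13.\tag{10}$$

Next, $\int g_lS_4\,dx=0$ and $\int g_lL\varphi\,dx=\frac d{dt}\int g_l\varphi\,dx$. The last integral also has equal limits, since the constants left in $q$ and $q^{(3)}$ by the other solitons multiply functions odd about soliton $l$. Thus (b) gives

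$$\iint g_lR\ \text{ depends on }R\text{ only through }\mu(R),\text{ and linearly.}\tag{11}$$

# 3. The coupled system in all orders

A series $\rho[w]=w+\sum\varepsilon^j\rho_j[w]$, with $\rho_j$ a differential polynomial of weight $2j+2$, will be called *near-identity*. It is a *mass through order $n$* if $\rho_t$ is a total derivative up to $O(\varepsilon^{n+1})$.

The variable $\tilde w=\rho[w]$ obeys an equation $\tilde w_t=\tilde K[\tilde w]$ of the form (1), with the same $\gamma_n$. Let $u$ solve Eq. (3), let $\Phi$ be a second near-identity series, and put $\tilde w=\Phi[u]+\varepsilon\eta$. The auxiliary equation is

$$\varepsilon\eta_t=\big(\tilde K[\Phi+\varepsilon\eta]-\tilde K[\Phi]\big)+\mathcal R[u],\qquad\mathcal R[u]=\tilde K[\Phi[u]]-\partial_t\Phi[u].\tag{12}$$

No nonlocal quantities occur here. The price is that $\eta$ also contains the closed-form terms that [1] expresses through $q$ and $q^{(3)}$.

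**Result 1.**

1. *For every $\rho$, $\Phi$ can be chosen so that $\mathcal R$ is special in all orders.*
2. *Eq. (12) can be given the conservative form*
$$\varepsilon\eta_t=\partial\{\mathcal A[u,\eta]+\mathcal P[u]\}+O(\varepsilon^{n+1}),\qquad\mathcal A[u,0]=0,\quad\mathcal P\text{ special},\tag{13}$$
*if and only if Eq. (1) has a mass through order $n$.*
3. *This is always so for $n=4$. It is so for $n=5$ whenever $\mu\ne0$. Neither order can be raised in general.*

The result of [1] corresponds to $n=3$.

To prove part 1, take a single soliton and set $c=4k^2$. Then $u_2=cu-3u^2$, $u_1^2=cu^2-2u^3$ and $G_m=c^{m-1}u$. Every polynomial of even weight reduces to a homogeneous polynomial in $c$ and $u$ divisible by $u$. Every polynomial of odd weight reduces to the derivative of such a polynomial.

The vanishing of $\mathcal R$ in order $n$ therefore requires

$$(c-6u-\partial^2)\Phi_n=\sum_{j=2}^{n+2}r_jc^{n+2-j}u^j,$$

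with $r_j$ known from lower orders. There is no term $j=1$, because $\tilde K$ and Eq. (3) have the same linear part. Now

$$\partial^2u^j=j^2cu^j-j(2j+1)u^{j+1},\qquad(c-6u-\partial^2)u^j=(1-j^2)cu^j+(2j-3)(j+2)u^{j+1}.$$

By the second identity, the system is triangular with nonzero diagonal. It has a solution $\Phi_n$ in the span of $c^{n+1-j}u^j$, $1\le j\le n+1$. By the first identity, this solution is the single-soliton value of a polynomial

$$\Phi_n=c_0G_{n+1}+\partial^2\sum_{j=1}^nc_ju^{j-1}G_{n+1-j}.\tag{14}$$

This proves part 1.

For part 2, let $\rho$ be a mass through order $n$, so that $\tilde K$ is a total derivative through that order. The polynomials (14) are conserved densities of every flow $S_m$, so $\partial_t\Phi$ is a total derivative as well. Hence $\mathcal R=\partial\mathcal P+O(\varepsilon^{n+1})$. On a single soliton, $\mathcal P$ is constant and decays, so it vanishes.

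Conversely, suppose that Eq. (13) holds for some $\rho$ and $\Phi$. The terms linear in $\eta$ show that the gradient of $\int\tilde K\,dx$ is $O(\varepsilon^n)$, so $\tilde K$ is a total derivative through order $n-1$. The terms free of $\eta$ then show, by induction, that $\Phi_1,\dots,\Phi_{n-1}$ are conserved densities, and that $\tilde K_n=\partial_t\Phi_n$ in $\mathcal F_{2n+5}$. Thus $\tilde w-\varepsilon^n\Phi_n[\tilde w]$ is a mass through order $n$.

For part 3, the equation for $\rho_j$ is obstructed by an element of $\mathcal F_{2j+5}/\partial_t\mathcal F_{2j+2}$. By Eq. (9), there is no obstruction for $j\le4$, as noted in [3]. For $j=5$ the obstruction lies in a one-dimensional space. If $\mu\neq0$, it is cancelled by adding to $\rho$ a suitable multiple of $\varepsilon^3(I+\varepsilon I')$, which leaves the lower orders intact.

Two examples give sharpness.

- Let $K_5=w^3w_1G_3[w]$ be the only perturbation. Then $\rho_1,\dots,\rho_4$ must be conserved densities, and the fifth-order obstruction is the class of $K_5$. It is nonzero by (a), since $\mu(w^3w_1)=3/20$.
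- Let $K_2=\partial(w^4)$ and $K_6$ be the only perturbations, so that $\mu=3/5$. Without $K_6$, the density $w$, the momentum and the energy are exactly conserved. Up to these, a mass through fifth order is $w+c_4\varepsilon^4I_{10}+c_5\varepsilon^5I_{12}$, with $I_W$ the conserved density of weight $W$; a term $\varepsilon^3I$ is excluded because $\mu\neq0$. The sixth-order obstruction is the class of $K_6$ plus $c_4$ times a fixed vector. It lies in a two-dimensional space, so $K_6$ can be chosen to make it nonzero for all $c_4$.

# 4. Solution of the auxiliary equation

Call a function of $t$ *tame* if it is locally bounded, exponentially small as $t\to-\infty$, and polynomially bounded as $t\to+\infty$. A smooth function $f(t,x)$ is tame if all its Schwartz seminorms in $x$ are tame. It is *radiative* if, in addition,

$$\|e^{-\sigma(x+k_1^2t)}f(t,\cdot)\|_{L^2}\ \text{ is tame for some }\sigma>0 .$$

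By interpolation, $\sigma$ may be decreased, and the weighted bound then extends to derivatives and to the supremum norm. So radiative functions are stable under $\partial$, and under multiplication by functions with polynomially bounded derivatives. As $t\to+\infty$, they are exponentially small in the region $x\le-2k_1^2t$, which contains the solitons. Special functions times polynomials in $x,t$ are radiative.

**Result 2.** *Let $u$ be any $N$-soliton solution of Eq. (3), and choose $\Phi$ by Eq. (14). Then Eq. (12) has exactly one power-series solution with tame coefficients. There is an $N$-soliton solution $u^+$ of Eq. (3), whose wave numbers $k_l^+$ and phases are power series in $\varepsilon$, such that*

$$\Phi[u]+\varepsilon\eta=\Phi[u^+]+r\qquad(t\ge1),$$

*where every coefficient of $r$ is radiative. If Eq. (13) holds, then $\int\varepsilon\eta\,dx=O(\varepsilon^{n+1})$ for all $t$.*

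The proof rests on solving $L\eta=f$ about a KdV $N$-soliton solution. The use of squared eigenfunctions for this is due to Sachs [11] and to Haragus-Courcelle and Sattinger [12], and the exponential weight to Pego and Weinstein [13]. A self-contained version follows.

**The linear equation.** Put $L_0=\partial_t-\partial^3$ and $M=\partial_t-6u\partial-\partial^3$, so that $L\partial=\partial M$ and $M^*=-L$. Let $B$ be the operator of order $2N$ obtained from $P(\lambda)^2$ by replacing $\lambda$ with $\partial/2$, coefficients standing on the left.

Since $M(\psi^2e^{8\lambda^3t})=0$, one has $MB=BL_0$, and hence $B^*L=L_0B^*$. Thus $B^*\partial B$ commutes with $L_0$. Comparing powers of $\partial$ from the top down shows that each of its coefficients is independent of $x$, and so equals its limit as $x\to+\infty$. This gives $B^*\partial B=\partial D(\partial^2/4)^2$. Define

$$\Lambda=\partial B\,\partial^{-1},\qquad\Pi=D(\partial^2/4)^{-2}B^*,\qquad\partial^{-1}=\int_{-\infty}^x .$$

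Then $\Pi\Lambda=1$, $L\Lambda=\Lambda L_0$ and $\Pi L=L_0\Pi$.

Both operators preserve radiative functions. Indeed, $D(\partial^2/4)^{-2}$ is convolution with an exponentially decaying kernel. In $\Lambda$, the operator $\partial^{-1}$ is bounded in the weighted norm, and survives only with the localized factor $\partial(P(0)^2)$.

The $2N$ modes $\partial_{\xi_l}u$ and $\partial_{k_l}u$ solve $Le=0$, and are bounded by $C(1+|t|)\sum_me^{-|\xi_m|}$. Hence $y=B^*e$ solves $L_0y=0$ with the same bound. For small $b>0$, $\int e^{bx}y\,dx$ is a constant times $e^{-b^3t}$. It is also $O(te^{-4k_1^2bt})$ as $t\to+\infty$. So it vanishes, and $y=0$. All the modes thus lie in $\ker B^*$.

The functions $g_l$ and $h_l=\int_x^\infty\partial_{k_l}u\,dx$ solve the adjoint equation, so their pairings with the modes are independent of $t$. First-order perturbation of the eigenvalues $k_m^2$ gives

$$\int g_m\partial_{\xi_l}u\,dx=0,\qquad\int g_m\partial_{k_l}u\,dx=8k_l^2\delta_{lm},\qquad\int h_m\partial_{\xi_l}u\,dx=8k_l\delta_{lm},$$

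the third following from the second by parts. The pairing matrix is therefore invertible, and the modes are a basis of $\ker B^*$. Moreover, $g_l$ and $h_l$ are orthogonal to the range of $\Lambda$, because their derivatives lie in $\ker B^*$.

Since $f-\Lambda\Pi f\in\ker B^*$, every Schwartz function decomposes uniquely as

$$f=\Lambda\Pi f+\sum_l\big(\dot a_l\,\partial_{\xi_l}u+\dot b_l\,\partial_{k_l}u\big).$$

The coefficients $\dot a_l,\dot b_l$ are fixed linear combinations of the integrals $\int g_mf\,dx$ and $\int h_mf\,dx$. For $t\ge0$,

$$|g_m|+|h_m|\le C(1+t)\min\big(1,e^{-k_1(x+4k_1^2t)}\big).$$

So, for radiative $f$, the coefficients decay exponentially as $t\to\pm\infty$. The unique tame solution of $L\eta=f$ is then

$$\eta=\Lambda y+\sum_l\big(a_l(t)\partial_{\xi_l}u+b_l(t)\partial_{k_l}u\big),\qquad y=\int_{-\infty}^te^{(t-s)\partial^3}\Pi f(s)\,ds,\tag{15}$$

with $a_l(-\infty)=b_l(-\infty)=0$. The function $y$ is radiative, because the Airy flow grows polynomially in Schwartz seminorms and is a contraction in the weighted norm for $\sigma\le k_1$. The coefficients converge exponentially as $t\to+\infty$, and

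$$8k_l^2\,b_l(\infty)=\iint g_lf.\tag{16}$$

**The induction.** Let $\chi(t)$ be smooth, equal to 0 for $t\le0$ and to 1 for $t\ge1$. Seek

$$\tilde w=(1-\chi)\Phi[u]+\chi\Phi[u^+]+r.$$

Suppose that the parameters of $u^+$ and a radiative $r$ have been fixed through order $n-1$. Consider the residual $f$ in order $n$. Outside $0\le t\le1$, it consists of terms containing a factor of $r$ and of Taylor coefficients of the special polynomial $\mathcal R$. For $0\le t\le1$, the remaining terms decay exponentially in $x$. So $f$ is radiative.

Solve $L\eta=f$ by Eq. (15). Add $\varepsilon^na_l(\infty)$ to the phases of $u^+$, and $\varepsilon^nb_l(\infty)$ to its wave numbers. What remains of $\eta$ is $\Lambda y$ plus modes with exponentially decaying coefficients. This is radiative, and becomes the next coefficient of $r$.

Uniqueness follows order by order from that of Eq. (15). Finally, integrating Eq. (13) over $x$, and then over time from $t=-\infty$, gives the last assertion of Result 2.

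# 5. The second-order wave

Let $\eta^{(2)}$ be the tame solution of Eq. (5), with $u$ a KdV $N$-soliton solution. From now on, $a_l$ and $b_l$ denote the limits in Eq. (15) for this source, and $\rho[w]=w$.

**Result 3.** *As $t\to+\infty$, uniformly in $x$,*

$$\eta^{(2)}=\sum_l\big(a_l\partial_{\xi_l}u+b_l\partial_{k_l}u\big)+O(t^{-1/3}),\qquad\text{and}\qquad k_l^+=k_l+\varepsilon^2b_l+O(\varepsilon^3).$$

*The wave $\eta^{(2)}$ is bounded if all $b_l$ vanish, and grows linearly in $t$ otherwise. For $N=2$ it is bounded, and so is its primitive, which obeys $\partial^{-1}\eta^{(2)}=\sum_l(a_l/k_l)\,g_l+O(t^{-1/3})$.*

The last formula is the picture found numerically in [1]: multiples of the two solitons, and a decaying dispersive wave.

The source $f$ is special, so $\Pi f$ decays exponentially in $t$. Hence $y=e^{t\partial^3}y_\infty$ up to exponentially small terms, with $y_\infty$ a Schwartz function. The Airy decay estimate gives $\Lambda y=O(t^{-1/3})$, the term containing $\partial^{-1}y$ being exponentially small. The statement about growth follows from $\partial_{k_l}u=8k_l^2t\,\partial_{\xi_l}u+O(1)$.

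As $t\to\pm\infty$, near each soliton, $q$ and $q^{(3)}$ differ from their single-soliton values by constants. The closed-form part of Eq. (4) thus splits into $N$ localized waves with velocities $v_l$, each solving Eq. (1) through second order. The decaying kernel of $c-6u-\partial^2$ is spanned by $u_1$, so each wave is a translate, by $O(\varepsilon)$, of $\Phi$ evaluated on a single soliton.

By uniqueness, Eq. (4) is the solution of Result 2 with incoming phases shifted by $O(\varepsilon)$. Its wave numbers change only through the terms $b_l\partial_{k_l}u$ in $\eta^{(2)}$. The shift of the phases alters $\varepsilon^2b_l$ by $O(\varepsilon^3)$, which proves the formula for $k_l^+$.

The polynomials $G_1f$ and $G_2f$ have weights 11 and 13. Eqs. (8), (10) and (16) therefore give

$$\sum_lk_l^2b_l=\sum_lk_l^4b_l=0.\tag{17}$$

For $N=2$, this forces $b_1=b_2=0$. Since $\int\eta^{(2)}dx=0$ and $\int\Lambda y\,dx=k_1^2k_2^2\int y\,dx$, it follows that $\int y_\infty dx=0$. Then $\partial^{-1}y_\infty$ is a Schwartz function, and $B\partial^{-1}y=O(t^{-1/3})$. Integrating Eq. (15) in $x$ completes the proof.

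# 6. Three solitons

After a translation in $x$ and $t$, every KdV three-soliton solution has

$$\xi_l=k_lx+4k_l^3t+k_l^5\theta .$$

Define

$$\nu=k_2(k_2^2-k_1^2)(k_3^2-k_2^2),\qquad c_l=\frac1{2k_lD'(k_l^2)},\qquad\Theta(\kappa)=\sum_lc_l\log\left|\frac{k_l+\kappa}{k_l-\kappa}\right|.$$

The number $\theta$ is an impact parameter. When the lines $\xi_1=0$ and $\xi_3=0$ cross, the line $\xi_2=0$ is displaced from the crossing by $\nu\theta/k_2$ in $x$.

**Result 4.** *For all $0<k_1<k_2<k_3$ and all $\theta$,*

$$k_l^+-k_l=\frac{16\,\mu\,\varepsilon^2A(\theta)}{k_l^2\,D'(k_l^2)}+O(\varepsilon^3),\tag{18}$$

*where, with $\Theta_\pm=\Theta(\kappa)\pm\Theta(\lambda)$,*

$$\begin{aligned}A(\theta)=\frac{2\nu}5\sinh2\nu\theta&\int_0^{k_1}\!d\kappa\int_{k_3}^\infty\!d\lambda\;\kappa\lambda(\lambda^2-\kappa^2)\\&\times\left[\frac1{\cosh2\nu\theta+\cosh2\nu\Theta_-}-\frac1{\cosh2\nu\theta+\cosh2\nu\Theta_+}\right].\end{aligned}\tag{19}$$

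*The integrand is positive. If $\mu\theta>0$, the smallest and largest solitons grow and the middle one shrinks. If $\mu\theta<0$, the reverse happens. For $\mu\neq0$, $\eta^{(2)}$ is bounded only when $\theta=0$.*

The sign is read off from $\Theta'(\kappa)=-1/D(\kappa^2)$ and $\Theta(0)=\Theta(\infty)=0$. These make $\Theta$ positive on $(0,k_1)$ and on $(k_3,\infty)$. The integral converges because $\Theta(\lambda)\sim1/(5\lambda^5)$. The formula is derived in three steps.

**Step 1: reduction to one integral.** For polynomials $p_1,p_2,p_3$ in $z$, let $[p_1,p_2,p_3]$ be the determinant of their remainders modulo $F$, in the basis $1,z,z^2$. Put $E=\frac12\partial F$, and define

$$A(\theta)=\iint[z^2,E,z^2D].\tag{20}$$

On an edge of the cube, $F$, $E$ and $z^2D$ share two roots $k_l^2$, so the remainders of $E$ and $z^2D$ are proportional. Every bracket $[p,E,z^2D]$ is therefore special, and Eq. (20) converges. Under $\xi\to-\xi$, $F$ is even and $E$ is odd, so $A$ is odd.

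Write $F=z^3+f_1z^2+f_2z+f_3$. By Eq. (8), up to terms of lower weight with coefficients polynomial in the $k_l^2$,

$$f_1=\frac u2,\qquad f_2=\frac{G_2}8,\qquad f_3=\frac{G_3}{32},\qquad f_1^2-f_2=-\frac Z8,\qquad Z\equiv u_2+u^2.$$

The remainder of $z^5$ has constant term $-f_3(f_1^2-f_2)$, and its coefficient of $z$ is $f_1f_3-f_2(f_1^2-f_2)$. The part of $[z^2,E,z^2D]$ of weight 15 is thus

$$2^{-12}\{(uG_3+G_2Z)\,\partial G_3-G_3Z\,\partial G_2\}.$$

Up to a total derivative, this equals $2^{-12}G_3Y$, with

$$Y=-\tfrac12u_1u_4-3u_2u_3-5u^2u_3-19uu_1u_2-\tfrac52u_1^3-23u^3u_1,\qquad\mu(Y)=2 .$$

The other parts have odd weight at most 13, and drop out by Eq. (10). By Eqs. (8) and (11), every $R$ of weight 9 then satisfies

$$\iint G_3R=2^{11}\mu(R)A(\theta).\tag{21}$$

For the source of Eq. (5), this reads $128\sum_lk_l^6b_l=2^{11}\mu A$. Together with Eq. (17), it gives Eq. (18).

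**Step 2: separation of variables.** The roots of $P$ will serve as coordinates; they are the soliton limit of Dubrovin's variables [14].

Outside a set of measure zero, all $g_l$ are positive. By Eq. (8), the roots of $F$ then satisfy $z_1<k_1^2<z_2<k_2^2<z_3<k_3^2$. The roots $\kappa_j$ of $P$, with $\kappa_j^2=z_j$, are real, since an imaginary pair would give $F$ a double root. Thus $\kappa_j\in\Gamma_j$, where

$$\Gamma_1=(-k_1,k_1),\qquad\Gamma_j=\{k_{j-1}<|\kappa|<k_j\}\quad(j=2,3).$$

Conversely, every point of $\Gamma_1\times\Gamma_2\times\Gamma_3$ gives a polynomial obeying Eq. (7), with

$$\xi_l=\frac12\sum_j\log\left|\frac{k_l+\kappa_j}{k_l-\kappa_j}\right|,\qquad\frac{\partial\xi_l}{\partial\kappa_j}=\frac{k_l}{k_l^2-z_j}.$$

Since Eq. (7) determines $P$, the correspondence is one-to-one. Let $\Delta=\prod_{i<j}(z_j-z_i)$. From $\theta=2\sum c_l\xi_l$ and Cauchy's determinant,

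$$\theta=\sum_j\Theta(\kappa_j),\qquad dx\,dt\,d\theta=\frac{\Delta\,d\kappa_1d\kappa_2d\kappa_3}{4\prod_jD(z_j)}.\tag{22}$$

The Wronskian of $\psi(\lambda)$ and $\psi(-\lambda)$ is $2\lambda D$. Evaluating it at $\lambda=\kappa_j$ gives $E(z_j)=\kappa_jD(z_j)$. Also, $[p_1,p_2,p_3]=\det(p_i(z_j))/\Delta$.

Let $C_j$ be the cofactors of the first column in the determinant with rows $(\,\cdot\,,\kappa_jD(z_j),z_j^2D(z_j))$. Note that $C_j$ does not depend on $\kappa_j$. Consider the vector field

$$V=\sum_j\frac{z_j^2D(z_j)C_j}\Delta\frac{\partial}{\partial\kappa_j}.$$

With the divergence taken relative to the measure in Eq. (22),

$$V\xi_l=k_l\Big[\frac{z^2D}{k_l^2-z},E,z^2D\Big],\qquad V\theta=-[z^2,E,z^2D],\qquad\operatorname{div}V=-4[E,zE,z^2D].$$

The components of $V$ in the coordinates $x,t,\theta$ are thus special, and the divergence identity extends everywhere by continuity. Integrating it over $x$ and $t$ gives $A'(\theta)=4\iint[E,zE,z^2D]$. By Eq. (22),

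$$4[E,zE,z^2D]\,dx\,dt\,d\theta=\det(\kappa_j,\kappa_j^3,\kappa_j^4)\,d\kappa_1d\kappa_2d\kappa_3 .$$

Hence $A'$ is integrable, and its Fourier transform factorizes:

$$\int e^{is\theta}A'(\theta)\,d\theta=\det\big(J_j(m)\big)_{j=1,2,3;\ m=1,3,4},\qquad J_j(m)=\int_{\Gamma_j}\kappa^me^{is\Theta(\kappa)}d\kappa.\tag{23}$$

**Step 3: evaluation.** The function $\tilde\Theta=\sum c_l\log\frac{\kappa+k_l}{\kappa-k_l}$ is analytic off $[-k_3,k_3]$, and equals $1/(5\kappa^5)+O(\kappa^{-7})$ at infinity. Its values above and below $\Gamma_j$ are $\Theta\mp i\phi_j$, where $\phi_j=\pi(c_j+\dots+c_3)$. For real $s$, $e^{is\tilde\Theta}$ is bounded.

Integrate $\kappa^me^{is\tilde\Theta}$ around the cut. The residue at infinity gives

$$\sum_{j=1}^3\sinh(s\phi_j)J_j(m)=\begin{cases}0,&m=1,3,\\\pi s/5,&m=4.\end{cases}\tag{24}$$

For $m=1,3$, the integral of $\kappa^m(e^{is\tilde\Theta}-1)$ along either side of the real axis vanishes. Averaging the two sides gives

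$$\sum_{j=1}^3\cosh(s\phi_j)J_j(m)=-J_4(m),\qquad J_4(m)\equiv2i\int_{k_3}^\infty\lambda^m\sin s\Theta(\lambda)\,d\lambda.\tag{25}$$

Take $s\neq0$. By Eq. (24), the determinant in Eq. (23) equals

$$\frac{\pi s}{5\sinh s\phi_3}\{J_1(1)J_2(3)-J_1(3)J_2(1)\}.$$

Eliminating $J_3$ from Eqs. (24) and (25) gives, for $m=1,3$,

$$\sinh s(\phi_3-\phi_1)\,J_1+\sinh s(\phi_3-\phi_2)\,J_2=-\sinh s\phi_3\,J_4 .$$

Here $\phi_3-\phi_2=-\pi c_2=\pi/(2\nu)$, and $J_1(m)=2i\int_0^{k_1}\kappa^m\sin s\Theta\,d\kappa$. Therefore

$$\int e^{is\theta}A'\,d\theta=\frac{4\pi s}{5\sinh(\pi s/2\nu)}\int_0^{k_1}\!\!d\kappa\int_{k_3}^\infty\!\!d\lambda\;\kappa\lambda(\lambda^2-\kappa^2)\sin s\Theta(\kappa)\,\sin s\Theta(\lambda).$$

The factor $\pi s/\sinh(\pi s/2\nu)$ is the transform of $\nu^2\operatorname{sech}^2\nu\theta$. Inverting, and integrating from $A(0)=0$, one finds

$$A=-\frac\nu5\int_0^{k_1}\!\!d\kappa\int_{k_3}^\infty\!\!d\lambda\;\kappa\lambda(\lambda^2-\kappa^2)\sum_\pm\{\tanh\nu(\theta\pm\Theta_+)-\tanh\nu(\theta\pm\Theta_-)\}.$$

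The identity $\tanh(a+b)+\tanh(a-b)=2\sinh2a/(\cosh2a+\cosh2b)$ turns this into Eq. (19).

The same function measures the fifth-order failure of the conservation law. In the first example of Section 3, Eq. (21) shows that a three-soliton collision changes $\int w\,dx$ by $\frac{1536}5\varepsilon^5A(\theta)$ to leading order.

# 7. More solitons, and exact solutions

**Result 5.** *If $\mu\neq0$ and $N\ge3$, then for every set of wave numbers, $\eta^{(2)}$ grows linearly for all phases outside a closed set of measure zero.*

Integration by parts gives $\int\mathrm{Wr}(G_1,G_2,f)\,dx=\int fY_0\,dx$, where

$$Y_0=2uu_5+3u_1u_4-5u_2u_3+6u^2u_3+36uu_1u_2+18u_1^3,\qquad\mu(Y_0)=5 .$$

By Eqs. (8), (11) and (16),

$$8k_1^2b_1=\frac{4\mu}5\sum_{1<i<j}(k_j^2-k_i^2)\iint\mathrm{Wr}(g_i,g_j,g_1).$$

Each integrand is $O(e^{-2|\xi_1|-2|\xi_i|-2|\xi_j|})$. This bound persists for phases in a complex strip, so $b_1$ is real-analytic in the phases.

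Send $\xi_4^0,\dots,\xi_N^0$ to infinity in a generic direction. All terms except $(i,j)=(2,3)$ tend to zero. By dominated convergence, that term tends to its three-soliton value, with phases shifted by constants. By Result 4, the limit is nonzero for suitable $\xi_1^0,\xi_2^0,\xi_3^0$. Hence $b_1\not\equiv0$, and Result 5 follows.

Finally, let Eq. (1) have finitely many terms, each of the form $K_n=\gamma_nw_{2n+3}+d_n\partial(w^{n+2})$. Examples are $K_2=\partial(w^4)$ alone, with $\mu=3/5$, and the Kawahara perturbation $K_1=w_5$ alone, with $\mu=40$.

**Result 6.** *Fix $k_1<k_2<k_3$, $\theta$ and a sufficiently large $C$. For small $\varepsilon$, there is an exact solution on $|t|\le t_\varepsilon=C\log(1/|\varepsilon|)$ that consists, up to $O(\varepsilon^3)$, of three separated solitary waves at $t=-t_\varepsilon$, and again at $t=t_\varepsilon$ in the region $x\le-2k_1^2t_\varepsilon$. Between these times, the height of the $l$-th crest changes by*

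$$\frac{64\,\mu\,\varepsilon^2A(\theta)}{k_lD'(k_l^2)}+O(\varepsilon^3).$$

Let $w_*$ be the solution of Result 2, truncated at order $n$. Its coefficients grow polynomially in $t$. So, for small $\varepsilon$ and $|t|\le t_\varepsilon$, it is bounded in $H^3$ independently of $n$, and its residual is $O(\varepsilon^n)$ in $H^2$. Let $w$ be the exact solution with $w(0)=w_*(0)$.

The linear terms of the equation are skew-adjoint. The standard energy estimate therefore gives

$$\Big|\frac d{dt}\|w-w_*\|_{H^2}\Big|\le C_1\|w-w_*\|_{H^2}+O(\varepsilon^n)$$

as long as this norm is at most 1, with $C_1$ independent of $n$ and $\varepsilon$. For $n\ge C_1C+4$, the solution thus exists on the whole interval, and $w-w_*=O(\varepsilon^4)$.

For large $C$, the exponentially small terms in the first four coefficients are $O(\varepsilon^3)$ at $t=\pm t_\varepsilon$, in the regions stated. The higher coefficients contribute $o(\varepsilon^3)$. There $w$ therefore equals $\Phi[u]$ and $\Phi[u^+]$, respectively, up to $O(\varepsilon^3)$, with all series truncated at third order. The crest height is $2k^2+O(\varepsilon)$ and is smooth in $k$, so Eq. (18) gives the stated change. No claim is made about exact solutions at times beyond $t_\varepsilon$.
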